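\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp quantitative forms of the Escobar and Aubin inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

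\begin{document}

\begin{abstract}
On a compact Riemannian manifold with boundary, of any dimension $n\ge3$, the deficit of the Escobar constant controls the squared $H^1$ distance of the conformal class from the flat one. This holds on every boundary chart in which the metric is close to Euclidean in $W^{1,p}$, $p>n$. Nothing is assumed outside the chart, and the constants depend only on $n$ and $p$. Under a $C^k$ bound near a single boundary point, it follows that the deficit is at least $c|\IIo|^{2k/(k-1)}$ and, for $k\ge3$, at least $c|W|^{2k/(k-2)}$. These powers are optimal. The case $k=4$ gives the power $8/3$ in every dimension, without a logarithmic loss, and answers a question of Mukherjee and Sarkar. We prove the corresponding estimates for the Yamabe constant of a closed manifold.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a smooth compact connected Riemannian manifold, $n\ge3$. If $M$ is closed, its Yamabe constant is at most that of the round sphere. If $M$ has a boundary, its Escobar constant is at most that of the ball. The existence of minimizers for the corresponding curvature problems rests on the strictness of these inequalities away from the model. In some cases strictness is detected by the curvature at a point. In the others it comes from the positive mass theorem, through a quantity that depends on the whole manifold.

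We prove a quantitative form of both inequalities, with the optimal power and in every dimension. The deficit bounds the squared distance from conformal flatness on a chart, and the bound does not involve the geometry or topology of the rest of the manifold. Optimal pointwise bounds for the trace-free second fundamental form and the Weyl tensor follow by a choice of scale.

\subsection{The functional and its deficit}
Suppose that $\partial M\ne\emptyset$. Let $H_g$ be the averaged mean curvature, equal to one for the unit ball. Write $\IIo$ for the trace-free second fundamental form and $W$ for the Weyl tensor. Put $c_n=\frac{n-2}{4(n-1)}$, $q=\frac{2(n-1)}{n-2}$, and
\[
\mathcal N_g(u)=\int_M\bigl(|\nabla u|^2+c_n\Scal_gu^2\bigr)dV_g+\frac{n-2}2\int_{\partial M}H_gu^2d\sigma_g,
\qquad
C^*_{\mathrm{Esc}}(M,g)=\inf_u\frac{\mathcal N_g(u)}{\|u\|^2_{L^q(\partial M)}}.
\]
The value for the ball is $S_*=\frac{n-2}2\omega^{1/(n-1)}$, where $\omega=|S^{n-1}|$ \cite{Esc88}. The deficit is the conformal invariant
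\[
\Def(M,g)=S_*-C^*_{\mathrm{Esc}}(M,g)\in[0,\infty].
\]
For closed $M$, we omit the boundary term, use the $L^{2n/(n-2)}(M)$ norm in the denominator, and let $\Def(M,g)$ be the difference between the value for the sphere and the resulting infimum.

A \emph{boundary chart} is a smooth coordinate system $z$ on $B_R^+=\{|z|\le R,\ z_n\ge0\}$ in which $\partial M=\{z_n=0\}$ and $\partial_{z_n}$ is normal to $\partial M$. Fermi coordinates are an example. The Euclidean metric is denoted by $\delta$.

\subsection{Quantitative comparison}
The main result is the following.

\begin{introthm}[The quadratic estimate]\label{thm:A}
Let $n\ge3$ and $p>n$. There are $R\ge2$ and $\varepsilon,C>0$, depending only on $n$ and $p$, with the following property. Suppose that $(M,g)$ has a boundary chart in which
\[
\|g-\delta\|_{W^{1,p}(B_R^+)}\le\varepsilon.
\]
Then there are an embedding $\Psi:B_1^+\to B_2^+$ preserving $\{z_n=0\}$ and a function $f\in W^{1,p}(B_1^+)$ such that $\|\Psi-\id\|_{W^{2,p}(B_1^+)}\le C\|g-\delta\|_{W^{1,p}(B_R^+)}$ and
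\begin{equation}\label{eq:main}
\bigl\|e^{2f}\Psi^*g-\delta\bigr\|_{H^1(B_1^+)}^2\le C\,\Def(M,g).
\end{equation}
\end{introthm}

Since the deficit is invariant under scaling, the theorem applies at every boundary point and at all sufficiently small scales.

For $k\ge2$, we say that $(\mathrm T_k)$ holds at $x\in\partial M$, with data $r_0,\Lambda_0$, if there is a boundary chart $B_{r_0}^+$ centered at $x$ in which
\[
g(0)=\delta,\qquad|\partial g|\le\Lambda_0,\qquad|g(z)-T(z)|\le\Lambda_0|z|^k.
\]
Here $T$ is the Taylor polynomial of $g$ of degree $k-1$, and its coefficients are also required to be bounded by $\Lambda_0$. A $C^k$ bound in such a chart is sufficient.

\begin{introthm}[Curvature estimates]\label{thm:B}
Let $n\ge3$ and $k\ge2$, and suppose that $(\mathrm T_k)$ holds at $x\in\partial M$. There is $c=c(n,k,r_0,\Lambda_0)>0$ such that
\[
\Def(M,g)\ge c\,|\IIo(x)|^{2k/(k-1)}
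\qquad\text{and, if }k\ge3,\qquad
\Def(M,g)\ge c\,|W(x)|^{2k/(k-2)}.
\]
\end{introthm}

Mukherjee and Sarkar \cite{MS} studied this comparison under a bounded geometry condition $(\mathrm{BG}^{4+})$. It prescribes uniform chart radii and bounds two derivatives of the curvature and three of the second fundamental form. For minimal boundary and $a=\|\IIo\|_\infty$, they proved $\Def\ge ca^4$ when $n\ge7$, and $\Def\ge ca^4/\log(C/a)$ when $n=6$. They also excluded powers below $8/3$, and asked whether $8/3$ is attained and whether dimension six requires a logarithm \cite[Remark~6.5]{MS}.

Their condition implies $(\mathrm T_4)$ in every Fermi chart. The Taylor bounds are in \cite[Section~3.1]{MS}, and the gradient bound follows by differentiating the Jacobi equation once. Theorem~\ref{thm:B} therefore gives
\[
S_*-C^*_{\mathrm{Esc}}(M,g)\ge c\,\|\IIo\|_\infty^{8/3}\qquad\text{for every }n\ge3
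\]
under $(\mathrm{BG}^{4+})$, with no condition on the mean curvature.

The same proof gives a quantitative version of the theorem of Aubin and Schoen.

\begin{introthm}[Closed manifolds]\label{thm:C}
Theorem~\ref{thm:A} and the Weyl estimate of Theorem~\ref{thm:B} hold for closed manifolds, with coordinate balls in place of boundary charts.
\end{introthm}

\begin{introthm}[Optimality]\label{thm:D}
For every $n\ge3$ and $k\ge2$ there are metrics on the hemisphere that satisfy $(\mathrm T_k)$ at a point $x$ with common data, and for which
\[
0<|\IIo(x)|\longrightarrow0,\qquad\Def\le C|\IIo(x)|^{2k/(k-1)}.
\]
For $n\ge4$ and $k\ge3$, the Weyl estimates in Theorems~\ref{thm:B} and~\ref{thm:C} are optimal in the same sense. The power of the deficit in Theorem~\ref{thm:A} cannot be increased.
\end{introthm}

\subsection{Trial functions and the rest of the manifold}
Truncating a bubble of scale $\rho$ at unit distance costs $\rho^{n-2}$. At the scale $\rho=a^{1/3}$ that produces the power $8/3$, this error exceeds the expected gain when $n<10$. In Theorem~\ref{thm:A} the gain can be arbitrarily small at a fixed scale, so truncation is not available in any dimension. The trial function has to be continued over the unknown part of $M$, with an error that is quadratic in the size of the perturbation.

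After an inversion, the unknown part lies inside a small ball. We separate it from the bubble along an annulus that carries a small fraction of the $H^1$ norm of the perturbation. Outside the annulus, the second variation at the model gives the gain. Inside, we obtain an asymptotically flat manifold with a small mass $\mu$. The central step, Proposition~\ref{prop:trial}, continues the bubble over this manifold and lowers the energy by $\mu/2$, for bubble scales depending only on $n$. The mass controls the metric only to order $\sqrt\mu$, so the terms of that order must cancel exactly. The mass also controls the part of the perturbation inside the annulus (Lemma~\ref{lem:compare}), and the two gains together give \eqref{eq:main}.

\subsection{Relation to earlier work}
Strict inequality for closed manifolds is due to Aubin \cite{Aub} and Schoen \cite{Sch}. The scalar-flat boundary problem was treated by Escobar \cite{Esc92}, Marques \cite{Mar05,Mar07}, Almaraz \cite{Alm} and S.~Chen \cite{Che}. Negativity of the second variation at the model underlies the trial functions of Brendle \cite{Bre}, Brendle--Chen \cite{BC} and Chen \cite{Che}. In these works, as in the reduced expansions of \cite{MS2}, the metric is fixed and the scale of the bubble tends to zero. The uniform estimates of \cite{MS} described above are the closest earlier results. That paper also proves a quadratic estimate for Euclidean domains that are $C^2$ close to a ball.

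Mazurowski and Yao proved geometric stability for domains in $\R^3$ \cite{MY}, by a level set method that uses the Gauss--Bonnet theorem. A different question fixes the metric and measures the distance of a function from the minimizers. For this see \cite{BE,Ho} on the model spaces and \cite{ENS,BCV} on manifolds.

We use the positive mass theorem in all dimensions, in the form proved by Brendle and Wang \cite{BW}; see also \cite{SY79,SY22}. Lemma~\ref{lem:coord} adapts the construction of Wang and Zhang \cite{WZ}, who used minimal graphs to extend the Dong--Song stability theorem \cite{DS} to all dimensions. The graph coordinates, the barriers and the conformal change of the graph metric in that lemma follow their paper. We need a version with a reflection and with dimensional constants on the end, and so we include the proof. Lemma~\ref{lem:gauge} is a slice construction in the spirit of Ebin \cite{Ebi}. The upper bound for the deficit in Section~\ref{sec:curv} follows the argument of \cite[Lemma~2.4]{MS}, and the examples rescale a perturbation as in \cite[Section~6]{MS}.

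Section~\ref{sec:model} studies the functional near the round sphere. Section~\ref{sec:mass} constructs the trial function on a manifold of small mass. Section~\ref{sec:proof} proves the quadratic estimate, with and without boundary. Section~\ref{sec:curv} derives the curvature estimates and their optimality.

\section{The functional near the round sphere}\label{sec:model}

Constants $c,C$ depend only on $n$ and $p$ unless a subscript indicates otherwise. Fix a smooth nonincreasing function $\chi$ that equals one on $[0,\frac12]$ and vanishes on $[1,\infty)$.

\subsection{Doubling and conventions}
Let $N$ be the double of $M$, and let $\Sigma=\partial M$ be the fixed set of its reflection. We define the smooth structure using a vector field normal to $\partial M$ that equals $\partial_{z_n}$ in the given chart. The doubled metric is then Lipschitz. A function or tensor is \emph{even} if it is invariant under the reflection. All metrics, trial functions and vector fields below are even.

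In coordinates, the scalar curvature has the form
\begin{equation}\label{eq:scal}
\Scal_g\sqrt{\det g}=\partial_i\bigl(\mathsf a^i(g)\,\partial g\bigr)+\mathsf b(g)(\partial g,\partial g),
\end{equation}
and the linear part of $\mathsf a^i(g)\partial g$ at $g=\delta+\gamma$ is $\partial_j\gamma_{ij}-\partial_i\tr\gamma$. After one integration by parts,
\[
E_g(u)=\int_N\bigl(|\nabla u|^2+c_n\Scal_gu^2\bigr)dV_g
\]
is therefore a bounded quadratic form on $H^1$ that depends continuously on $g\in W^{1,p}$. It is invariant under $W^{2,p}$ diffeomorphisms, and $E_{\phi^{4/(n-2)}g}(u)=E_g(\phi u)$ for positive $\phi\in W^{1,p}$. We use this identity to transfer functions between conformal metrics. The associated operator is $L_g=-\Delta_g+c_n\Scal_g$. Its lower order coefficients in divergence form lie in $L^p$ and $L^{p/2}$, so the Harnack inequality and local $W^{1,p}$ estimates apply to it.

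The distributional scalar curvature of the doubled metric contains the term $4(n-1)H_g\,d\sigma_g$ on $\Sigma$; see \cite{LL}. Hence $E_g=2\mathcal N_g$ on even functions. Put
\[
\cB_g(u)=\int_\Sigma|u|^qd\sigma_g,\qquad Y(g)=\inf_{u\text{ even}}\frac{E_g(u)}{\cB_g(u)^{2/q}},\qquad S=2S_*,
\]
so that $S-Y(g)=2\Def(M,g)$. If $Y(g)>0$, then $E_g$ is coercive, because the first eigenfunction of $L_g$ is even and positive. In that case $Y$ is continuous at $g$ in $W^{1,p}$.

On the round sphere $(S^n,g_0)$ we use stereographic coordinates $y$, with equator $\{y_n=0\}$, and put $r=|y|$ and $\chi_\rho=\chi(r/\rho)$. Let $D_s=\{r>s\}$, including the point $r=\infty$, and let $D_0=S^n$. The inversion $z=y/|y|^2$ identifies the interior of the doubled chart $B_R$ with $D_{1/R}$. A conformal class on $D_s$ has a unique representative $g_0e^h$ with $h$ a trace-free self-adjoint endomorphism. We write $h=\mathbf h(g)$. The same class is represented by $\delta e^h$ in either stereographic chart.

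With respect to the flat metric, the model extremal is
\[
U(y)=\bigl(|y'|^2+(1+|y_n|)^2\bigr)^{-(n-2)/2}.
\]
The metric $U^{4/(n-2)}\delta$ makes each half-space a flat ball. Write $E_0=E_\delta(U)$, $\cB_0=\cB_\delta(U)$ and $\kappa=E_0/\cB_0$. Since $E_0=S\cB_0^{2/q}$, there is $c_*>0$ such that
\begin{equation}\label{eq:concave}
S(\cB_0+b)^{2/q}=E_0+\frac{2\kappa}qb-c_*b^2+O(|b|^3).
\end{equation}

For a vector field $X$, let $\cD X$ be the trace-free part of $\nabla X+\nabla X^{\mathsf T}$. This endomorphism is conformally invariant. Put $\varrho^2=r^2/(1+r^2)$ and
\[
\|h\|_A^2=\int_A\bigl(|\nabla h|^2+\varrho^{-2}|h|^2\bigr)dV_{g_0},\qquad
d_s(h)=\inf_{X\in H^2(D_s)}\|h-\cD X\|_{D_s}.
\]
By Hardy's inequality, $\|\cdot\|=\|\cdot\|_{S^n}$ is equivalent to the $H^1$ norm. The Euclidean counterpart is
\[
[F]_\rho^2=\int_{\{r>\rho\}}\bigl(|\partial F|^2+r^{-2}|F|^2\bigr)dy.
\]
It is uniformly comparable to $\|F\|_{D_\rho}^2$ for $F$ supported in $\{r\le1\}$. If $[F]_\rho<\infty$, the Hardy and Sobolev inequalities give
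\begin{equation}\label{eq:hardy}
[F]_\rho+\|F\|_{L^{2n/(n-2)}(r>\rho)}\le C\|\partial F\|_{L^2(r>\rho)}.
\end{equation}

\subsection{Korn inequalities and the choice of gauge}
On a bounded connected Lipschitz domain in dimension $n\ge3$, the conformal Korn inequality \cite{Dai} states that
\begin{equation}\label{eq:korn}
\inf_{\cD Z=0}\|X-Z\|_{H^{l+1}}\le C\|\cD X\|_{H^l}\qquad(l=0,1),
\end{equation}
with $C$ depending on the domain. The case $l=1$ follows from the case $l=0$ by differentiation and compactness.

\begin{lemma}[Exterior estimates]\label{lem:ext}
Let $\rho>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $[\partial X]_\rho<\infty$, then $[\partial X]_\rho\le C[\cD X]_\rho$.
\item If a one-form $\alpha$ has $[\alpha]_\rho<\infty$, there is a function $f$ with $[\alpha-df]_\rho\le C\|d\alpha\|_{L^2(r>\rho)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. For (i), choose $Z$ by \eqref{eq:korn} on $\{1<r<2\}$, extend $X-Z$ to the unit ball, and add $Z$ back. The resulting field $\tilde X$ on $\R^n$ satisfies $\|\partial\cD\tilde X\|_2\le C[\cD X]_1$. The Fourier transform gives $\|\partial^2\tilde X\|_2\le C\|\partial\cD\tilde X\|_2$, and \eqref{eq:hardy} proves (i).

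The annulus is simply connected. Its Hodge decomposition \cite{Schw} therefore gives $\alpha=df_0+\alpha_0$ with $\|\alpha_0\|_{H^1}\le C\|d\alpha\|_2$. Extend $f_0$ and $\alpha_0$ separately to the unit ball. The Helmholtz decomposition on $\R^n$ then proves (ii).
\end{proof}

The next lemma makes the size of a perturbation comparable to its size modulo gauge, with a constant independent of the domain.

\begin{lemma}[A gauge with uniform constants]\label{lem:gauge}
There is $C_0=C_0(n)$ with the following property. Let $0<s<1/4$, and suppose that $\epsilon=\|\mathbf h(g)\|_{W^{1,p}(D_{s/2})}$ is sufficiently small in terms of $s$. Then there is a diffeomorphism $\Psi$, commuting with the reflection and equal to the identity outside $D_{s/2}$, such that $h=\mathbf h(\Psi^*g)$ satisfies
\[
\|\Psi-\id\|_{W^{2,p}}+\|h\|_{W^{1,p}(D_{s/2})}\le C_s\epsilon,\qquad\|h\|_{D_s}\le C_0\,d_s(h).
\]
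\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(D_s,\varrho^{-2}dV_{g_0})$ onto the range of $\cD$. Write $\Pi\xi=\cD\mathcal T\xi$, with $\mathcal T\xi$ orthogonal to $\ker\cD$. The field $\mathcal T\xi$ solves the natural boundary problem for the form $\int\varrho^{-2}|\cD X|^2$. By \eqref{eq:korn}, this form is coercive modulo its kernel, so the problem is elliptic. Thus $\mathcal T:W^{1,p}\to W^{2,p}$ is bounded \cite{ADN}, with norm depending on $s$.

Decompose $D_s$ into the annuli $\{2^is<r<2^{i+1}s\}$ and a cap of unit size. Let $A$ be one of these pieces, and let $A'$ be its union with its neighbors. Rescale $A'$ to unit size, subtract a conformal Killing field from $\mathcal T\xi$ by \eqref{eq:korn}, and apply the local $H^2$ estimate. This gives
\[
\|\nabla\Pi\xi\|_{L^2(A)}\le C\|\varrho^{-1}\Pi\xi\|_{L^2(A')}+C\|\xi\|_{A'},
\]
with $C$ independent of $s$ and $A$. Sum the squares and use that $\Pi$ is an orthogonal projection. We obtain $\|\Pi\xi\|_{D_s}\le C\|\xi\|_{D_s}$. If $\Pi h=0$, then $h=(1-\Pi)(h-\cD X)$ for every $X$, and so $\|h\|_{D_s}\le C_0d_s(h)$.

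It remains to arrange $\Pi h=0$. Extend a small even field $X\in W^{2,p}(D_s)$ by a bounded linear operator to an even field supported in $D_{s/2}$, and put $\Psi_X=\exp X$. On $D_s$,
\[
\mathbf h(\Psi_X^*g)=\cD X+\mathcal R(X),\qquad\|\mathcal R(X)\|_{W^{1,p}}\le C_s\bigl(\epsilon+\|X\|_{W^{2,p}}^2\bigr).
\]
Hence $X\mapsto-\mathcal T\mathcal R(X)$ preserves a closed ball of radius comparable to $\epsilon$. This map is weakly continuous on the ball, since weak convergence in $W^{2,p}$ implies convergence in $C^1$. The Schauder--Tychonoff theorem gives a fixed point, and there $\Pi\,\mathbf h(\Psi_X^*g)=0$.
\end{proof}

\subsection{The second variation}
Put $\cF_g=E_g-\frac{2\kappa}q\cB_g$. For a pair $\mathbf a=(h,w)$ on $S^n$, write $\cF(\mathbf a)$ and $\cB(\mathbf a)$ for the values at the metric $g_0e^h$ and the function $U+w$.

\begin{lemma}[Taylor expansion]\label{lem:taylor}
The first variation of $\cF$ at $(g_0,U)$ vanishes for all even variations of the metric and the function. As $\|h\|_{W^{1,p}}+\|w\|\to0$,
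\[
\cF(\mathbf a)=\cF(0)+\cQ_0(\mathbf a)+o(\|\mathbf a\|^2),\qquad\cB(\mathbf a)=\cB_0+\ell(\mathbf a)+O(\|\mathbf a\|^2).
\]
Here $\ell$ is a bounded linear form on $H^1\times H^1$, and $\cQ_0$ is a bounded quadratic form that is additive on pairs with disjoint supports.
\end{lemma}

\begin{proof}
On the flat unit ball, the first variation of $\int\Scal+2(n-1)\int H$ is $2(n-2)$ times the variation of the boundary area; see the proof of \cite[Lemma~2.4]{MS}. This is the asserted stationarity. A variation of the function is a conformal variation of the metric.

For the expansion use \eqref{eq:scal}. Since $U$ is Lipschitz, each interior remainder is bounded by $\|h\|_\infty\|\mathbf a\|^2$ or by a multiple of one of
\[
\int|\nabla h||w||\nabla w|,\qquad\int|\nabla h|w^2,\qquad\int|\nabla h|^2|w|,\qquad\int|\nabla h|^2w^2.
\]
By the H\"older and Sobolev inequalities, these are $O(\|\nabla h\|_{L^n}\|\mathbf a\|^2)$. The remainder in $|U+w|^q$ is at most $\epsilon w^2+C_\epsilon|w|^q$ for every $\epsilon>0$. The trace inequality and $q>2$ complete the proof.
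\end{proof}

By \eqref{eq:concave}, the quadratic part of $E-S\cB^{2/q}$ is $\cQ=\cQ_0+c_*\ell^2$.

\begin{lemma}[Negativity modulo gauge]\label{lem:second}
Let $0<2\rho_1\le\rho_2\le1$, and let $h$ be smooth on $S^n$ and zero on $\{r\le\rho_2\}$. There is $w$, vanishing on $\{r\le\rho_1\}$, such that $\|w\|\le C\|h\|$ and
\[
\cQ(h,w)\le-c\,d_0(h)^2+C\Bigl(\rho_2+\frac1{\log(\rho_2/\rho_1)}\Bigr)\|h\|^2.
\]
\end{lemma}

\begin{proof}
Identify a hemisphere with the flat unit ball $B$, with outward normal $\nu$. Up to a constant factor, $U$ becomes the function one. Project $h$ in $L^2(B)$ onto $\{\cD X:X\cdot\nu=0\text{ on }\partial B\}$. By \eqref{eq:korn} and elliptic regularity,
\[
h=\xi+\cD X,\qquad\dv\xi=0,\qquad\xi\nu=\tau\nu\ \text{ on }\partial B,\qquad\|X\|_{H^2}\le C\|h\|,
\]
with $\xi$, $X$ and the function $\tau$ smooth. Both $h\nu$ and $\xi\nu$ are normal, and hence so is $(\cD X)\nu$. The even extension of $X$ therefore belongs to $H^2(S^n)$. At a critical point, the Hessian of a diffeomorphism invariant functional annihilates Lie derivatives. Thus $\cQ(h,w_0)=\cQ(\xi,0)$ for $w_0=\frac{n-2}{2n}\dv X$.

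We expand the functional at $g=e^\xi$, omitting terms of third order. The standard expansion
\[
\Scal_g=\partial_i\partial_j\xi_{ij}-\partial_i(\xi_{ij}\partial_l\xi_{jl})+\tfrac12|\dv\xi|^2-\tfrac14|\partial\xi|^2+\cdots
\]
reduces to $-\frac14|\partial\xi|^2$. Put $P=g^{-1}$. Since $\det g=1$, the quantity $(n-1)H_g$ is the Euclidean divergence of $P\nu/\sqrt{P\nu\cdot\nu}$. On $\partial B$ one has $P\nu=e^{-\tau}\nu$, and therefore
\[
d\sigma_g=e^{-\tau/2}d\sigma,\qquad2(n-1)H_g\,d\sigma_g=\bigl(\dv P\cdot\nu+\tr P+(n-2)e^{-\tau}\bigr)d\sigma.
\]
The equation $\dv\xi=0$ gives $\int_{\partial B}\tau=0$. On $\partial B$ it also gives $\partial_\nu(\xi\nu\cdot\nu)=-n\tau$, and then $\dv(\xi^2)\cdot\nu=-n\tau^2-|\xi|^2$. Consequently
\[
2(n-1)H_g\,d\sigma_g=\bigl(2(n-1)-(n-2)\tau-\tau^2+\cdots\bigr)d\sigma,\qquad|\partial B|_g=\omega+\frac18\int_{\partial B}\tau^2+\cdots,
\]
and
\[
\mathcal N_g(1)-S_*|\partial B|_g^{2/q}=-\frac{c_n}4\Bigl(\int_B|\partial\xi|^2+(n+2)\int_{\partial B}\tau^2\Bigr)+\cdots.
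\]
Since $\int_B\xi_{ij}=\int_{\partial B}\tau\nu_i\nu_j$, the bracket controls $\|\xi\|_{H^1}^2$. Hence $\cQ(h,w_0)\le-c\,d_0(h)^2$.

Let $w=\psi w_0$, where $\psi$ increases linearly in $\log r$ from zero at $r=\rho_1$ to one at $r=\rho_2$. The local terms involving $h$ are unchanged. By Hardy's inequality, the Dirichlet integral increases by at most $C\|w_0\|^2/\log(\rho_2/\rho_1)$. The terms without derivatives of $w$ change by at most $C\rho_2\|h\|^2$, by the H\"older, Sobolev and trace inequalities.
\end{proof}

\section{Trial functions on manifolds of small mass}\label{sec:mass}

We use the positive mass theorem in the following form.

\begin{theorem}[\cite{BW}]\label{thm:pmt}
Let $(N^n,g)$, $n\ge3$, be smooth, connected and complete, with one end. Suppose that on this end $g=(1+\alpha r^{2-n})\delta+O(r^{2-n-\epsilon})$ for some $\epsilon>0$, with the corresponding bounds for all derivatives. If $\Scal_g\ge0$, then $\alpha\ge0$.
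\end{theorem}

The statement in \cite[Corollary~1.6]{BW} assumes $\Scal_g>0$. A small conformal perturbation gives the version above.

In this section $(N,g)$ is a smooth connected manifold with an isometric reflection, whose fixed set $\Sigma$ divides $N$ into two connected halves. Outside a compact set, $(N,g)$ is the flat region $\{r\ge1\}\subset\R^n$ with its standard reflection. The notation $\{r\le\rho\}$ includes this compact set. We assume that there is a positive even function $v$ with
\[
L_gv=0,\qquad v=1+mr^{2-n}+O(r^{1-n}).
\]
Put $\mu=-E_g(v)=(n-2)\omega m$. Theorem~\ref{thm:pmt} gives $\mu\ge0$. We suppose throughout that $\mu$ is smaller than a dimensional constant.

The spherical mean of $v$ is $1+mr^{2-n}$. By the Harnack inequality, $v$ is bounded above and below on $\{r\ge5/4\}$, and its expansion holds with dimensional constants. Set
\[
\bar v=v-m(1-\chi_4)r^{2-n},\qquad\hat g=\bar v^{4/(n-2)}g.
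\]
Then $\hat g=\delta+O(r^{1-n})$, with uniform bounds for all derivatives. Its scalar curvature is $O(\mu)$ and is supported in $\{2\le r\le4\}$.

\subsection{Coordinates from minimal graphs}
The following lemma is the version of the construction in \cite{WZ} that we need. Derivatives and measures refer to $\hat g$, and $\beta=n-5/2$.

\begin{lemma}[Almost parallel coordinates]\label{lem:coord}
There are $K_0=K_0(n)\ge4$, a smooth map $x:N\to\R^n$ commuting with the reflections, and a smooth even function $\zeta:N\to[0,1]$ with the following properties. Write $G^{ij}=\langle\nabla x^i,\nabla x^j\rangle$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item The function $x^n$ is positive in the open upper half of $N$. On $\{r\le K_0\}$ one has $|x|\le C$. On $\{r\ge K_0\}$ one has $\zeta=1$ and $|\partial^l(x-y)|\le C_lr^{-\beta-l}$.
\item On $\supp\zeta$ one has $|G-I|\le1/4$. Moreover,
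\[
\int_N|\nabla\zeta|^2+\int_{\supp\zeta}|\nabla^2x|^2\le C\mu.
\]
\item The set $Z=\{0<\zeta<1\}$ satisfies $|Z|+|Z\cap\Sigma|\le C\mu$. For $K\ge K_0$ and $\Omega=\{\zeta>0,\ r\le2K\}$,
\[
\int_\Omega|G-I|^2+\int_{\Omega\cap\Sigma}|G-I|^2\le C_K\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The graphs.}
Let $\psi=\sigma\rho(r/\rho)^{-\beta}$ and $a=\sigma(1-2^{-\beta})/4$, where $\sigma\le1$ and $\rho\ge4$. Then $\Delta_\delta\psi=-\frac\beta2r^{-2}\psi$. For $r\ge\rho$, the minimal surface operator of $\hat g$, in nondivergence form, maps $ay^i\pm\psi$ to
\[
\pm\Delta_\delta\psi+O\bigl((\sigma^2+\rho^{1-n})r^{-2}\psi\bigr).
\]
Fix $\sigma$ small and $\rho$ large, depending only on $n$. Then $b=ay^i+\psi$ is a strict supersolution, and $\max_{r=2\rho}b<\min_{r=\rho}b$.

On a smooth compact strictly mean convex domain, the Dirichlet problem for the minimal surface equation has a unique smooth solution for all smooth data. Local height bounds give interior gradient bounds, with constants depending on the local geometry; see \cite{Spr} and \cite[Section~3.1]{WZ}. For large $T$, solve this problem on $\{r\le T\}$ with boundary value $ay^i$, and call the solution $f$.

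A positive maximum of $f-b$ over $\{\rho\le r\le T\}$ could occur only on $\{r=\rho\}$. At such a point $f$ would exceed $\max_{r=2\rho}f$, contrary to the maximum principle on $\{r\le2\rho\}$. The same argument applies from below. Hence $|f-ay^i|\le\psi$ for $r\ge\rho$, and $|f|\le C$ for $r\le\rho$.

Letting $T\to\infty$ along a subsequence gives entire solutions $f_i$. Their gradients are uniformly bounded on $\{r\ge3/2\}$. Schauder estimates give the decay in (i) for $x^i=f_i/a$. By uniqueness, $f_i$ is even for $i<n$ and $f_n$ is odd. The strong maximum principle gives the sign of $x^n$.

\emph{Step 2. The Hessian estimate.}
Let $f=f_i$. Write $\bar g=\hat g+df^2$ for the metric of its graph, $A$ for the second fundamental form, and $\Theta=(1+a^2)^{1/2}(1+|\nabla f|^2)^{-1/2}$. The Gauss equation and the Jacobi equation for $\Theta$ give the identity of Schoen and Yau \cite{SY81},
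\[
\Scal_{\bar g}=\Scal_{\hat g}+|A|^2+2\Theta^{-1}\Delta_{\bar g}\Theta.
\]
For $\tilde g=\Theta^{2/(n-1)}\bar g$ it follows that
\begin{equation}\label{eq:graph}
\Theta^{2/(n-1)}\Scal_{\tilde g}=\Scal_{\hat g}+|A|^2+\frac n{n-1}|d\log\Theta|_{\bar g}^2.
\end{equation}
On $\{r\ge3/2\}$, the metric $\tilde g$ is uniformly equivalent to $\delta$. It differs from a constant metric by $O(r^{3/2-n})$, so its mass is zero.

Since $\mu$ is small, \eqref{eq:graph} and \eqref{eq:hardy} give $E_{\tilde g}(u)\ge\frac12\int|du|_{\tilde g}^2\,dV_{\tilde g}$ for compactly supported $u$. Hence there is a unique solution $\varphi_i\to1$ of $L_{\tilde g}\varphi_i=0$, and it is positive and even. In linear coordinates normalizing the limiting metric, $\varphi_i=1+\alpha_ir^{2-n}+O(r^{2-n-\epsilon})$. Theorem~\ref{thm:pmt}, applied to $\varphi_i^{4/(n-2)}\tilde g$, gives $E_{\tilde g}(\varphi_i)=-(n-2)\omega\alpha_i\le0$. Thus, with respect to $\tilde g$,
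\[
\int\bigl(|d\varphi_i|^2+c_n\Theta^{-2/(n-1)}|A|_{\bar g}^2\,\varphi_i^2\bigr)\le C\mu\int_{\{2\le r\le4\}}\varphi_i^2\le C\mu\Bigl(1+\int|d\varphi_i|^2\Bigr).
\]
The left side is therefore at most $C\mu$.

\emph{Step 3. The cutoff.}
Put $e=\bigl(|G-I|^2+\sum_i(\varphi_i-1)^2\bigr)^{1/2}$. On $\{e<3/4\}$, the map $x$ is a local diffeomorphism. There the metrics $\hat g$, $x^*\delta$ and all the $\tilde g$ are uniformly equivalent, and $\varphi_i\ge1/4$. Step~2 gives
\[
\int_{\{e<3/4\}}\bigl(|\nabla e|^2+|\nabla^2x|^2\bigr)\le C\mu.
\]
Thus $\zeta=\chi(4e)$ satisfies (ii). On the end, $L_{\tilde g}(\varphi_i-1)=O(r^{-2\beta-4})$. Interior estimates and \eqref{eq:hardy} give $|\varphi_i-1|\le C(r^{1-n/2}+r^{-2\beta-2})$. Hence $\zeta=1$ beyond a dimensional radius $K_0$.

Finally, let $e_0=e\,\chi(2e)$, which is supported in $\{e\le1/2\}$. The proofs of the Hardy and trace inequalities use only the divergence theorem for the fields $x/|x|^2$ and $\partial/\partial x^n$. They therefore apply to $e_0$ in the flat metric $x^*\delta$, whether or not $x$ is injective. We obtain
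\[
\int|x|^{-2}e_0^2\le C\mu,\qquad\int_{\Sigma\cap\{r\le2K\}}e_0^2\le C_K\mu.
\]
On $\supp\zeta$ one has $e_0=e$, and on $Z\subset\{r\le K_0\}$ one has $e\ge1/8$. Since $|x|\le C_K$ on $\{r\le2K\}$, this proves (iii).
\end{proof}

\subsection{Comparison with a given chart}
Suppose now that the coordinates $y$ extend to $\{r>\rho\}$ for some $\rho\le1/8$, compatibly with the reflection. Suppose also that $g=\delta e^h$ there, with $\tr h=0$. In particular, $h=0$ for $r\ge1$. With all norms taken over $\{r>\rho\}$, put
\[
\epsilon=\mu+\|h\|_\infty+\|v-1\|_\infty+\|\partial h\|_{L^n}+\|\partial v\|_{L^n}.
\]

\begin{lemma}[The mass controls the perturbation]\label{lem:compare}
Suppose that $\epsilon$ is smaller than a dimensional constant, and put $J=\zeta\,\partial x-I$. Then
\begin{equation}\label{eq:J}
[\bar v-1]_{\rho'}+[J]_{\rho'}\le C\bigl(\sqrt\mu+[h]_{\rho'}\bigr)\qquad(\rho\le\rho'\le1).
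\end{equation}
Moreover, there is an even vector field $X$, vanishing for $r\ge2$, such that
\begin{equation}\label{eq:inner}
[h-\cD X]_\rho\le C\bigl(\sqrt\mu+\epsilon[h]_\rho\bigr).
\end{equation}
The constants do not depend on $\rho$.
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]=[\,\cdot\,]_{\rho'}$. On $\{r>\rho'\}$ we have $\hat g=\delta e^{\hat h}$, where $\hat h=h+\frac4{n-2}(\log\bar v)I$. If $\Gamma$ denotes the Christoffel symbols of $\hat g$, then
\[
\partial_lJ^i_j=\Gamma^i_{jl}+\Gamma^{t}_{jl}J^i_t+\zeta\,\nabla^2_{jl}x^i+\partial_l\zeta\,\partial_jx^i.
\]
The last two terms are $O(\sqrt\mu)$ in $L^2$ by Lemma~\ref{lem:coord}(ii). By \eqref{eq:hardy}, the second is $O(\epsilon[J])$. Also $\Gamma^i_{jl}+\Gamma^j_{il}=\partial_l\hat h_{ij}+O(\epsilon|\partial\hat h|)$. Therefore
\[
[J+J^{\mathsf T}-\hat h]\le C\mathcal R,\qquad\mathcal R=\sqrt\mu+\epsilon\bigl([J]+[\hat h]\bigr).
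\]
All these norms are finite by Lemma~\ref{lem:coord}(i).

The exterior derivative of the $i$th row of $J$ is $d\zeta\wedge dx^i$, which is $O(\sqrt\mu)$ in $L^2$. Lemma~\ref{lem:ext}(ii) gives a field $X$ with $[J-\partial X]\le C\sqrt\mu$. We may take $X$ even by averaging. Taking trace-free parts gives $[\cD X-h]\le C\mathcal R$, and Lemma~\ref{lem:ext}(i) gives $[\partial X]\le C([h]+\mathcal R)$. Hence $[J]+[\hat h]\le C([h]+\mathcal R)$. For small $\epsilon$, absorption proves \eqref{eq:J}. It also shows that $\mathcal R\le C(\sqrt\mu+\epsilon[h])$.

Now take $\rho'=\rho$. Since $h=0$ for $r\ge1$, Lemma~\ref{lem:ext}(i) gives $[\partial X]_1\le C\mathcal R$. Subtract the mean of $X$ over $\{1<r<2\}$ and multiply by $\chi_2$. This proves \eqref{eq:inner}.
\end{proof}

\subsection{Continuation of the bubble}
Put $U_\lambda(y)=U(y/\lambda)$. By scaling and Lemma~\ref{lem:taylor}, the pair $(\delta,U_\lambda)$ is a critical point of $E-\frac{2\kappa}{q\lambda}\cB$.

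\begin{proposition}[A gain proportional to the mass]\label{prop:trial}
There are dimensional constants $K$ and $\lambda_0$ with the following property. Under the hypotheses of Lemma~\ref{lem:compare}, let $\lambda\ge\lambda_0$. Then there are an even Lipschitz function $u$ on $N$, equal to $U_\lambda$ for $r\ge2K$, and a number $b$ with $|b|\le C\sqrt\mu$, such that
\begin{gather}
\cB_g(u)\ge\cB_\delta(U_\lambda)+b,\qquad E_g(u)\le E_\delta(U_\lambda)+\frac{2\kappa}{q\lambda}b-\frac\mu2,\label{eq:gain}\\
[u-U_\lambda]_{1/8}\le C\bigl(\sqrt\mu+[h]_{1/8}\bigr).\label{eq:close}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. The conformal factor.}
Let $K\ge K_0$ and $v_K=1+\chi_{2K}(\bar v-1)$. The function $\bar v-1$ is harmonic for $r>4$, decays, and has zero spherical means there. Hence \eqref{eq:J} gives $[\bar v-1]_K^2\le CK^{-n}\mu$. Since $L_gv=0$ and $v_K-v$ is supported in the flat region,
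\[
E_g(v_K)=E_g(v)+\int|\partial(v_K-v)|^2\le-\mu+C\mu^2+CK^{-n}\mu.
\]
For large $K$ and small $\mu$, this is at most $-3\mu/4$. Put $g'=v_K^{4/(n-2)}g$.

\emph{Step 2. The coordinates.}
Let $x_0$ be the mean of $x-y$ over $\mathcal A=\{K<r<2K\}$. Its last component is zero. Define $\tilde x=x-x_0$ on $\{r\le K\}$, and $\tilde x=y+\chi_{2K}(x-x_0-y)$ on $\{r\ge K\}$. For large $K$, Lemma~\ref{lem:coord}(i) shows that $\partial\tilde x$ is close to $I$ on $\mathcal A$. We fix such a $K$ and allow the constants to depend on it.

The map $\tilde x$ is proper and is a local diffeomorphism near $\supp\zeta$. Its last component vanishes exactly on $\Sigma$. By \eqref{eq:J}, $\|\tilde x-y\|_{H^2(\mathcal A)}\le C\sqrt\mu$.

In the local coordinates $\tilde x$, write $g'=\delta+\gamma$. Then $\gamma=G^{-1}-I$ for $r\le K$, and $\gamma=0$ for $r\ge2K$. In Steps~2 and~3, $\partial$ denotes differentiation in these coordinates. Lemmas~\ref{lem:coord} and~\ref{lem:compare} give
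\begin{equation}\label{eq:gamma}
\int_\Omega\bigl(|\gamma|^2+|\partial\gamma|^2+|\partial\zeta|^2+|\partial\zeta|\bigr)d\tilde x+\int_{\Omega\cap\Sigma}|\gamma|^2\le C\mu.
\end{equation}
For the term $|\partial\zeta|$ we have used $|Z|\le C\mu$. Define
\[
V=U_\lambda\circ\tilde x,\qquad\psi=1+\zeta(V-1),\qquad u=v_K\psi,
\]
and define $b$ by $\int_\Sigma\zeta\psi^qd\sigma_{g'}=\cB_\delta(U_\lambda)+b$. The first inequality in \eqref{eq:gain} follows from $\zeta\le1$.

\emph{Step 3. Cancellation of the linear terms.}
By conformal covariance,
\[
E_g(u)=E_g(v_K)+\int|\nabla\psi|^2dV_{g'}+c_n\int\Scal_{g'}(\psi^2-1)\,dV_{g'}.
\]
On $\Omega$ one has $|V-1|+|\partial V|\le C/\lambda$. From \eqref{eq:gamma} and the bounds for $Z$ we obtain
\begin{align*}
\int|\nabla\psi|^2dV_{g'}&=\int\zeta\Bigl(|\partial V|^2+\tfrac12\tr\gamma\,|\partial V|^2-\gamma(\partial V,\partial V)\Bigr)d\tilde x+O(\mu/\lambda),\\
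\int\Scal_{g'}(\psi^2-1)\,dV_{g'}&=-\int\bigl(\partial_j(\zeta\gamma_{ij})-\partial_i(\zeta\tr\gamma)\bigr)\partial_i(V^2)\,d\tilde x+O(\mu/\lambda),\\
\int_\Sigma\zeta\psi^qd\sigma_{g'}&=\int_\Sigma\zeta V^q\bigl(1+\tfrac12\tr_\Sigma\gamma\bigr)d\tilde x'+O(\mu).
\end{align*}
In the second line, we first replace $\psi^2-1$ by $\zeta(V^2-1)$. These functions differ only on $Z$, where $\Scal_{g'}=O(\mu)$. We then integrate by parts using \eqref{eq:scal}. Each remaining error contains a factor $O(1/\lambda)$ and two factors from $\gamma$, $\partial\gamma$, $\partial\zeta$.

Next we sum over the sheets of $\tilde x$. For $X\in\R^n$ put
\[
\mathfrak n(X)=\sum_{\tilde x(P)=X}\zeta(P),\qquad\gamma_*(X)=\sum_{\tilde x(P)=X}\zeta(P)\gamma(P).
\]
By Step~2, these sums are locally finite and smooth. They are even, and $\mathfrak n-1$ and $\gamma_*$ vanish outside a ball of radius $C$. Since $\int|\partial\mathfrak n|\le C\mu$, the $W^{1,1}$ Poincar\'e and trace inequalities give
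\begin{equation}\label{eq:mult}
\int_{\R^n}|\mathfrak n-1|+\int_{\{X_n=0\}}|\mathfrak n-1|\le C\mu.
\end{equation}

Change variables in the three expansions. By \eqref{eq:mult}, the terms without $\gamma$ become $E_\delta(U_\lambda)+O(\mu/\lambda)$ and $\cB_\delta(U_\lambda)+O(\mu)$. The terms linear in $\gamma$ become the first variations of $E$ and $\cB$ at $(\delta,U_\lambda)$ in the direction $\gamma_*$. They cancel in $E-\frac{2\kappa}{q\lambda}\cB$ by stationarity. Consequently
\[
E_g(u)-E_\delta(U_\lambda)-\frac{2\kappa}{q\lambda}b\le-\frac34\mu+\frac{C\mu}\lambda,
\]
which proves \eqref{eq:gain} for $\lambda\ge\lambda_0$. By \eqref{eq:mult}, the integral of $\zeta$ over $\Omega\cap\Sigma$ is bounded. The Cauchy--Schwarz inequality and \eqref{eq:gamma} then give $|b|\le C\sqrt\mu$.

\emph{Step 4. The estimate in the chart.}
On $\{1/8<r<2K\}$, write
\[
u-U_\lambda=(v_K-1)\psi+(\zeta-1)(U_\lambda-1)+\zeta\bigl(U_\lambda\circ\tilde x-U_\lambda\bigr).
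\]
The first two terms satisfy \eqref{eq:close} by \eqref{eq:J} and $[\zeta-1]_{1/8}\le C\sqrt\mu$. In the coordinates $y$, for $r\le K$,
\[
\zeta(\partial\tilde x-I)=J+(1-\zeta)I.
\]
Together with the estimate on $\mathcal A$ and the Poincar\'e inequality, this bounds $\zeta(\tilde x-y)$ in $H^1$ by the right side of \eqref{eq:close}. The points $\tilde x$ and $y$ lie in the same half-space, and $U_\lambda$ has bounded first and second derivatives on each half-space. This gives the bound for the third term.
\end{proof}

\section{The quadratic estimate}\label{sec:proof}

\subsection{The choice of an annulus}
Suppose that Theorem~\ref{thm:A} is false. Then, for each $j$, there is a manifold $(M_j,g_j)$ for which it fails with $R=C=j$ and $\varepsilon=1/j$. The choice $\Psi=\id$ shows that $\Def(M_j,g_j)\to0$. The double $N_j$ contains $D_{1/j}$, and $\mathbf h(g_j)\to0$ in $W^{1,p}(D_s)$ for each $s>0$. We drop the index $j$ and write $o(1)$ for terms that tend to zero as $j\to\infty$.

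Let $\theta>0$ be a small constant, to be fixed in terms of $n$ and $p$, and put $\Lambda=4Ke^{1/\theta}$. Choose at least $\theta^{-2}$ disjoint annuli of the form
\[
I_t=\{t/8<r<\Lambda t\},\qquad\Lambda t\le\theta,\quad t\le1/\lambda_0,
\]
and choose $s$ smaller than all their inner radii. These choices do not depend on $j$. Below, $c$ and $C$ do not depend on $\theta$, $t$ or $s$.

Replace $g$ by the metric $\Psi^*g$ of Lemma~\ref{lem:gauge}. Normalize it conformally so that $g=g_0e^h$ on $D_{2/j}$, and put $\eta=\|h\|_{D_s}$. Since $\{|z|\le1\}\subset D_s$, we reach a contradiction once we prove, along a subsequence, that
\begin{equation}\label{eq:goal}
S-Y(g)\ge c\eta^2.
\end{equation}
We may assume that $\eta>0$. The quantities $Y$, $\eta$ and $d_s(h)$ are continuous in $W^{1,p}$. By an arbitrarily close approximation for each $j$, we may therefore also assume that $g$ is smooth and that
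\begin{equation}\label{eq:slice}
\eta\le2C_0\,d_s(h).
\end{equation}

One of the annuli satisfies $\|h\|_{I_t}\le\theta\eta$. After passing to a subsequence, $t$ is fixed. Write
\[
h=h^-+h^0+h^+,\qquad h^-=\chi_th,\qquad h^+=(1-\chi_{\Lambda t})h.
\]
Then $\|h^0\|\le C\theta\eta$. We extend $h^0$ and $h^+$ by zero to $S^n$. Let $g^-$ be the metric on $N$ obtained from $g$ by replacing $h$ with $h^-$. It is round for $r\ge t$.

\subsection{The mass of the inner part}
We verify that Section~\ref{sec:mass} applies to $g^-$. Remove the point $r=\infty$, and pass to a conformal representative that equals $\delta e^{h^-}$ on $\{r>3/j\}$.

\begin{lemma}[Smallness of the mass]\label{lem:small}
For large $j$, this representative admits a positive even solution $v\to1$ of the conformal Laplace equation. Along a subsequence, $\mu=-E_{g^-}(v)\to0$ and $v\to1$ in $W^{1,p}_{\mathrm{loc}}(\R^n\setminus\{0\})$.
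\end{lemma}

\begin{proof}
Since $E_g$ is coercive, there is $\phi>0$ such that $L_g\phi$ is nonnegative and supported outside $D_{3/j}$. Then $E_g(u)\ge\int\phi^2|\nabla(u/\phi)|^2$. After normalization, the Harnack inequality bounds $\phi$ and $1/\phi$ in $W^{1,p}(D_s)$. For even $u$ we also have $E_g(u)\ge\frac S2\cB_g(u)^{2/q}$. The Poincar\'e inequality, applied to $u/\phi$, therefore gives
\[
\|u\|_{H^1(D_s)}^2\le C_sE_g(u).
\]
The metrics $g$ and $g^-$ differ only on $D_s$, and by $o(1)$ in $W^{1,p}$. Thus $E_{g^-}=(1+o(1))E_g$ on even functions, and $Y(g^-)\to S$. The Green function of $g^-$ with pole at $r=\infty$ now provides $v$.

Write $v=1+mr^{2-n}+O(r^{1-n})$, so that $m\ge0$. The function $v/(1+m)$ has mean one on $\{r=1\}$. Along a subsequence, it converges in $W^{1,p}_{\mathrm{loc}}$ to a positive harmonic function on $\R^n\setminus\{0\}$. By B\^ocher's theorem and the formula for the spherical means, the limit is
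\[
V=\alpha+(1-\alpha)r^{2-n},\qquad\alpha=\lim\frac1{1+m}.
\]
It suffices to show that $\alpha=1$.

Suppose that $\alpha<1$, and fix a small $\rho>0$. Define $u_\rho=V/V(\rho)$ for $r\le\rho$, and $u_\rho=U+\chi_{2\rho}(1-U)$ for $r\ge\rho$. Put $V_j=v/((1+m)V(\rho))$, and test with
\[
u=\chi_\rho V_j+(1-\chi_\rho)u_\rho.
\]
Since $L_{g^-}V_j=0$, we have $E_{g^-}(\chi_\rho V_j)=\int V_j^2|\nabla\chi_\rho|^2$. Thus every term in the energy of $u$ is an integral over $\{r\ge\rho/2\}$ and converges. An integration by parts gives
\[
\lim E_{g^-}(u)=\int_{\{r>\rho\}}|\partial u_\rho|^2+\int_{\{r=\rho\}}\frac{\partial_rV}V
=E_0-\frac{(n-2)\omega(1-\alpha)}{1-\alpha+\alpha\rho^{n-2}}\rho^{n-2}+O(\rho^n).
\]
On the other hand, $\liminf\cB_{g^-}(u)\ge\cB_0-C\rho^{n-1}$. For small $\rho$ this contradicts $Y(g^-)\to S$.
\end{proof}

After dilation by $1/t$, the hypotheses of Lemma~\ref{lem:compare} hold with $\rho=s/t$ and $\epsilon=o(1)$. Apply that lemma, and apply Proposition~\ref{prop:trial} with $\lambda=1/t$. On returning to the original scale, the quantities $E$, $\mu$ and $[\,\cdot\,]^2$ acquire the factor $t^{n-2}$, while $\cB$ and $b$ acquire the factor $t^{n-1}$. We obtain
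\begin{equation}\label{eq:dminus}
d_s(h^-)\le C\sqrt\mu+o(\eta).
\end{equation}
We also obtain a function $u^-$, equal to $U$ for $r\ge2Kt$, and a number $b$, such that
\begin{equation}\label{eq:uminus}
\begin{gathered}
\cB_{g^-}(u^-)\ge\cB_0+b,\qquad E_{g^-}(u^-)\le E_0+\frac{2\kappa}qb-\frac\mu2,\\
|b|\le Ct^{n/2}\sqrt\mu\le C\theta\sqrt\mu,\qquad\|u^--U\|_{D_{t/8}}\le C(\sqrt\mu+\eta).
\end{gathered}
\end{equation}
From now on we use the compact representatives $g$ and $g^-$ again.

\subsection{Combination of the two gains}
Lemma~\ref{lem:second}, with $\rho_1=2Kt$ and $\rho_2=\Lambda t/2$, gives a function $w^+$ that vanishes for $r\le2Kt$. The pair $\mathbf a^+=(h^+,w^+)$ satisfies
\begin{equation}\label{eq:aplus}
\|\mathbf a^+\|\le C\eta,\qquad\cQ(\mathbf a^+)\le-c\,d_0(h^+)^2+C\theta\eta^2.
\end{equation}
Our trial function for $g$ is $u=u^-+w^+$.

To compare $(g,u)$ with $(g^-,u^-)$, define pairs on $S^n$ by
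\[
\mathbf a^-=(1-\chi_{t/4})\,(h^-,u^--U),\qquad\mathbf a^0=(h^0,0),\qquad\mathbf a=\mathbf a^-+\mathbf a^0+\mathbf a^+.
\]
Then $\|\mathbf a^-\|\le C(\sqrt\mu+\eta)$. On $\{r\le t/2\}$, the data $(g,u)$ and $(g^-,u^-)$ agree, and so do $\mathbf a$ and $\mathbf a^-$. On $\{r\ge t/4\}$, these data are represented by $\mathbf a$ and $\mathbf a^-$, respectively. By locality,
\[
\cF_g(u)-\cF_{g^-}(u^-)=\cF(\mathbf a)-\cF(\mathbf a^-),\qquad
b^+:=\cB_g(u)-\cB_{g^-}(u^-)=\cB(\mathbf a)-\cB(\mathbf a^-).
\]
The supports of $\mathbf a^+$ and $\mathbf a^-$ have disjoint interiors, and $\|\mathbf a^0\|\le C\theta\eta$. For large $j$, Lemma~\ref{lem:taylor} therefore gives
\begin{equation}\label{eq:diff}
\cF_g(u)-\cF_{g^-}(u^-)=\cQ_0(\mathbf a^+)+O\bigl(\theta(\eta^2+\mu)\bigr),\qquad
b^+=\ell(\mathbf a^+)+O\bigl(\theta(\eta+\sqrt\mu)\bigr).
\end{equation}

Put $\tilde\cB=\cB_0+b+b^+$. Then $\tilde\cB\le\cB_g(u)$ and $\tilde\cB\to\cB_0$. Combining \eqref{eq:concave} with \eqref{eq:uminus}--\eqref{eq:diff}, we find
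\begin{equation}\label{eq:total}
\begin{aligned}
E_g(u)-S\tilde\cB^{2/q}&\le-\frac\mu2+\cQ_0(\mathbf a^+)+c_*\ell(\mathbf a^+)^2+C\theta(\eta^2+\mu)\\
&\le-\frac\mu2-c\,d_0(h^+)^2+C\theta(\eta^2+\mu).
\end{aligned}
\end{equation}
On the other hand, \eqref{eq:slice}, \eqref{eq:dminus} and the triangle inequality give
\[
\eta\le C\bigl(d_0(h^+)+\sqrt\mu+\theta\eta\bigr)+o(\eta).
\]
Now fix $\theta$ sufficiently small. Then $\eta^2\le C(d_0(h^+)^2+\mu)$, and the right side of \eqref{eq:total} is at most $-c\eta^2$. Since $Y(g)>0$, we have $E_g(u)\ge Y(g)\tilde\cB^{2/q}$. This proves \eqref{eq:goal}, and hence Theorem~\ref{thm:A}.\qed

\subsection{Closed manifolds}\label{sec:closed}
For closed $M$, take $N=M$, omit all conditions involving the reflection, and put
\[
q=\frac{2n}{n-2},\qquad\cB_g(u)=\int_N|u|^qdV_g,\qquad U=(1+r^2)^{-(n-2)/2}.
\]
Let $S$ be the constant of the sphere. The proof changes only in the following places.

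In Lemma~\ref{lem:taylor}, stationarity holds because $g_0$ is Einstein, and the Sobolev inequality replaces the trace inequality. In Lemma~\ref{lem:second}, decompose $h=\xi+\cD X$ on $S^n$ with $\dv\xi=0$. By \cite[Theorem~4.60]{Bes}, $\cQ(\xi,0)$ is a negative multiple of $\int(|\nabla\xi|^2+2|\xi|^2)$.

In Proposition~\ref{prop:trial}, define $b$ by $\int_N\zeta\psi^qdV_{g'}=\cB_\delta(U_\lambda)+b$. The corresponding expansion is $\int\zeta V^q(1+\frac12\tr\gamma)\,d\tilde x+O(\mu)$. The multiplier $\kappa/\lambda$ becomes $\kappa/\lambda^2$, and $b$ rescales by $t^n$. Only the interior bounds in \eqref{eq:gamma} and \eqref{eq:mult} are used. In Lemma~\ref{lem:small}, the loss in $\cB$ is $O(\rho^n)$.

With these changes, Sections~\ref{sec:model}--\ref{sec:proof} prove the quadratic estimate in Theorem~\ref{thm:C}.

\section{Curvature estimates and optimality}\label{sec:curv}

\subsection{The choice of scale}
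In this subsection, constants may also depend on $k$, $r_0$ and $\Lambda_0$. We take $p=2n$ and abbreviate $\Def(M,g)$ to $\Def$. A vector field is \emph{tangent} if its last component vanishes on $\{z_n=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the trace-free symmetric matrices whose entries are homogeneous polynomials of degree $d$. In this space, fix a complement $\mathcal V_d$ to the image under $\cD$ of the tangent homogeneous polynomial fields of degree $d+1$. If $Z$ is such a field, pullback by $z\mapsto z+Z(z)$ changes the degree $d$ term of $\mathbf h(g)$ by $\cD Z$ and preserves the lower terms. Successive changes for $d=1,\dots,k-1$ give a polynomial map $\Phi(z)=z+O(|z|^2)$, with bounded coefficients and preserving $\{z_n=0\}$, such that
\[
\mathbf h(\Phi^*g)=P+O(|z|^k),\qquad P=\sum_{d=1}^{k-1}P_d,\quad P_d\in\mathcal V_d.
\]
By conformal covariance,
\begin{equation}\label{eq:jets}
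|\IIo(x)|\le C|P_1|,\qquad|W(x)|\le C\bigl(|P_2|+|P_1|^2\bigr)\quad\text{if }k\ge3.
\end{equation}

Below, norms are taken over $B_{1/2}^+$. We claim that
\begin{equation}\label{eq:transverse}
\|Q\|_{L^2}\le C\|Q+\cD X\|_{L^2}\qquad\text{for }Q\in\bigoplus_{d<k}\mathcal V_d\text{ and tangent }X\in H^1.
\end{equation}
The image of the tangent fields is closed by \eqref{eq:korn}. Since $Q$ ranges over a finite-dimensional space, it suffices to show that $Q=\cD X$ implies $Q=0$. For $n\ge3$, the third derivatives of $X$ are linear combinations of the second derivatives of $\cD X$. Thus $X$ is a polynomial. Its homogeneous parts are tangent, and $Q=0$ by the choice of $\mathcal V_d$.

For small $\rho$, the metric $g_\rho(z)=g(\rho z)$ satisfies $\|g_\rho-\delta\|_{W^{1,p}(B_R^+)}\le C\rho$. Let $\Psi$ be the map of Theorem~\ref{thm:A} for $g_\rho$, and put $\Phi_\rho(z)=\Phi(\rho z)/\rho$ and $P_\rho(z)=P(\rho z)$. By the inverse function theorem, there is a M\"obius transformation $\phi$ of the half-space, within $O(\rho)$ of the identity, such that
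\[
X=\Phi_\rho^{-1}\circ\Psi\circ\phi-\id
\]
is $L^2$-orthogonal to the tangent conformal Killing fields. The field $X$ is tangent and $\|X\|_{C^1}\le C\rho$. By \eqref{eq:korn} and compactness, $\|X\|_{H^1}\le C\|\cD X\|_{L^2}$.

The tensor $\mathbf h(\phi^*\Psi^*g_\rho)$ is $O(\Def^{1/2})$ in $L^2$ by \eqref{eq:main}. It also equals
\[
\mathbf h\bigl((\id+X)^*\Phi_\rho^*g_\rho\bigr)=\cD X+P_\rho+O\bigl(\rho^k+\rho|\partial X|+\rho\|P_\rho\|_{L^2}\bigr).
\]
By \eqref{eq:transverse} and the bound for $X$, the last two errors are at most $C\rho\|\cD X+P_\rho\|_{L^2}$ and can be absorbed. Hence there is $\rho_0>0$ such that
\[
\rho^d|P_d|\le C\|P_\rho\|_{L^2}\le C\bigl(\Def^{1/2}+\rho^k\bigr)\qquad(0<\rho\le\rho_0,\ 1\le d<k).
\]
If $0<\Def\le\rho_0^{2k}$, take $\rho=\Def^{1/(2k)}$. This gives
\[
|P_d|\le C\,\Def^{(k-d)/(2k)}.
\]
The same bound follows by letting $\rho\to0$ if $\Def=0$, and it is trivial if $\Def>\rho_0^{2k}$. Now apply \eqref{eq:jets}.
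\end{proof}

On a closed manifold, the same argument applies with balls and without the tangency condition. Together with Subsection~\ref{sec:closed}, this proves Theorem~\ref{thm:C}.

\subsection{Optimality of the powers}

\begin{lemma}[An upper bound for the deficit]\label{lem:upper}
Let $h$ be an even trace-free tensor on $S^n$ of class $W^{1,p}$, and suppose that $\epsilon=\|h\|_\infty+\|\nabla h\|_{L^n}$ is small. Then $S-Y(g_0e^h)\le C\epsilon^2$. The same holds in the closed case.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of real multiples of extremals for $g_0$, and put $\mathcal G_h=E_{g_0e^h}-S\cB_{g_0e^h}^{2/q}$. Ho's inequality \cite[Theorem~1.2]{Ho}, or that of Bianchi and Egnell \cite{BE} in the closed case, states that $\mathcal G_0(u)\ge c\operatorname{dist}_{H^1}(u,\mathcal M)^2$. The estimates in Lemma~\ref{lem:taylor} give
\[
\mathcal G_h(u)=\mathcal G_0(u)+\mathcal L(u)+O(\epsilon^2)\|u\|^2,\qquad
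|\mathcal L(u)-\mathcal L(u')|\le C\epsilon\bigl(\|u\|+\|u'\|\bigr)\|u-u'\|,
\]
where $\mathcal L$ is linear in $h$. By stationarity and conformal invariance, $\mathcal L$ vanishes on $\mathcal M$. If $\|u\|=1$ and $d=\operatorname{dist}(u,\mathcal M)$, it follows that
\[
\mathcal G_h(u)\ge cd^2-C\epsilon d-C\epsilon^2\ge-C\epsilon^2.
\]
Whenever $\mathcal G_h(u)<0$, the denominator of the quotient is bounded below by the coercivity of the energy. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\pi$ be a nonzero trace-free symmetric matrix on $\R^{n-1}$, extended by zero in the last variable. Put $\xi(z)=\chi(|z|)|z_n|\pi$ and
\[
h_s(z)=s\,\xi(\lambda z),\qquad\lambda=s^{-1/k},\qquad s\downarrow0.
\]
On the hemisphere, take a metric in the class of $g_0e^{h_s}$ that equals $\delta e^{h_s}$ on $B_1^+$. These metrics are uniformly bounded in $C^k(B_1^+)$, so $(\mathrm T_k)$ holds at the origin with common data. Lemma~\ref{lem:upper} gives $\Def\le Cs^2$, whereas $|\IIo(0)|$ is a fixed positive multiple of $s\lambda=s^{(k-1)/k}$. This proves the first assertion.

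For $n\ge4$, take instead $\xi_{ij}=\chi(|z|)\mathsf W_{iajb}z_az_b$, where $\mathsf W$ is a nonzero even algebraic Weyl tensor. Then $|W(0)|$ is a fixed positive multiple of $s\lambda^2=s^{(k-2)/k}$. Again $\Def\le Cs^2$, both on the hemisphere and on the sphere.

Finally, suppose that Theorem~\ref{thm:A} held with $\Def^\gamma$ on the right, for some $\gamma>1$. The proof of Theorem~\ref{thm:B} would then give $|\IIo(0)|^{2k/(k-1)}\le C\Def^\gamma$, which the first family contradicts.
\end{proof}

\begin{thebibliography}{Mar07}
\bibitem[ADN]{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.
\bibitem[Alm]{Alm} S.~Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. \textbf{248} (2010), 1--22.
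\bibitem[Aub]{Aub} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.
\bibitem[Bes]{Bes} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem[BE]{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.
\bibitem[BCV]{BCV} B.~Borquez, R.~Caju and H.~Van Den Bosch, \emph{Quantitative stability for Yamabe minimizers on manifolds with boundary}, J. Lond. Math. Soc. (2) \textbf{113} (2026), e70464.
\bibitem[Bre]{Bre} S.~Brendle, \emph{Convergence of the Yamabe flow in dimension $6$ and higher}, Invent. Math. \textbf{170} (2007), 541--576.
\bibitem[BC]{BC} S.~Brendle and S.~Chen, \emph{An existence theorem for the Yamabe problem on manifolds with boundary}, J. Eur. Math. Soc. \textbf{16} (2014), 991--1016.
\bibitem[BW]{BW} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.
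\bibitem[Che]{Che} S.~Chen, \emph{Conformal deformation to scalar flat metrics with constant mean curvature on the boundary in higher dimensions}, arXiv:0912.1302.
\bibitem[Dai]{Dai} S.~Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 535--540.
\bibitem[DS]{DS} C.~Dong and A.~Song, \emph{Stability of Euclidean $3$-space for the positive mass theorem}, Invent. Math. \textbf{239} (2025), 287--319.
\bibitem[Ebi]{Ebi} D.~Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15} (1970), 11--40.
\bibitem[ENS]{ENS} M.~Engelstein, R.~Neumayer and L.~Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 395--414.
\bibitem[Esc88]{Esc88} J.~Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. \textbf{37} (1988), 687--698.
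\bibitem[Esc92]{Esc92} J.~Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. \textbf{136} (1992), 1--50.
\bibitem[Ho]{Ho} P.~T.~Ho, \emph{A note on the Sobolev trace inequality}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1257--1267.
\bibitem[LL]{LL} D.~Lee and P.~LeFloch, \emph{The positive mass theorem for manifolds with distributional curvature}, Comm. Math. Phys. \textbf{339} (2015), 99--120.
\bibitem[Mar05]{Mar05} F.~Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. \textbf{54} (2005), 1599--1620.
\bibitem[Mar07]{Mar07} F.~Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. \textbf{15} (2007), 381--405.
\bibitem[MY]{MY} L.~Mazurowski and X.~Yao, \emph{Euclidean domains with nearly maximal Yamabe quotient}, arXiv:2501.12347.
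\bibitem[MS]{MS} M.~Mukherjee and U.~Sarkar, \emph{Quantitative stability and strict inequalities for the Escobar functional}, arXiv:2601.22665.
\bibitem[MS2]{MS2} M.~Mukherjee and U.~Sarkar, \emph{One-bubble stability, reduced coefficients, and threshold compactness for the Escobar functional}, arXiv:2611.17750.
\bibitem[Sch]{Sch} R.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.
\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.
\bibitem[SY81]{SY81} R.~Schoen and S.-T.~Yau, \emph{Proof of the positive mass theorem.~II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.
\bibitem[SY22]{SY22} R.~Schoen and S.-T.~Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, Surv. Differ. Geom. \textbf{24} (2022), 441--480.
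\bibitem[Schw]{Schw} G.~Schwarz, \emph{Hodge decomposition: a method for solving boundary value problems}, Lecture Notes in Math. \textbf{1607}, Springer, 1995.
\bibitem[Spr]{Spr} J.~Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. \textbf{3} (2007), 785--800.
\bibitem[WZ]{WZ} G.~Wang and Y.~Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.
\end{thebibliography}

\end{document}
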